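\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cc}{\mathsf c}
\newcommand{\bb}{\mathsf b}
\newcommand{\m}{\mathfrak m}
\newcommand{\CC}{\mathfrak C}
\newcommand{\A}{\mathscr A}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\res}{\operatorname{res}}
\newcommand{\comp}{\operatorname{comp}}

\title{The cost of computing invariant measures of McKean--Vlasov stochastic differential equations with arbitrarily strong interaction}
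\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known error bounds for particle approximations of the invariant measure of a McKean--Vlasov stochastic differential equation (MV-SDE) require weak interaction, convexity or stability. We determine what can be achieved without them. For elliptic MV-SDEs on $\R^d$ with superlinear coefficients that are $K$-Lipschitz in the law, with $K$ arbitrary, we construct a branching truncated Euler--Maruyama scheme. It returns a list of $\e$-invariant measures that comes within $\e$ of every invariant measure, stable or not, at a cost polynomial in $1/\e$. We prove that the optimal degree of the polynomial has exact order $K^{d/2}$ for additive noise and $K^d$ for law-dependent noise. The lower bounds hold for all randomized algorithms, even when the invariant measure is unique. The worst case is exceptional: after almost every perturbation in a fixed finite-dimensional space, there are finitely many invariant measures, and the scheme finds them all at the order of cost known for contractive equations.

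\medskip\noindent\emph{Keywords:} McKean--Vlasov equation; invariant measure; phase transition; truncated Euler--Maruyama scheme; lower bound.
\end{abstract}

\section{Introduction}

Consider the MV-SDE
\begin{equation}\label{mv}
\dd X_t=f(X_t,\mathcal L^X_t)\,\dd t+g(X_t,\mathcal L^X_t)\,\dd B_t+\dd\widetilde B_t,\qquad t\ge0,
\end{equation}
where $\mathcal L_t^X$ is the law of $X_t$ and $B,\widetilde B$ are independent $d$-dimensional Brownian motions. The last term makes the noise elliptic; its intensity has been normalized by scaling. The invariant measures of \eqref{mv} are the phases of the underlying many-particle system. They are rarely explicit, so they have to be computed.

Cui, Li, Liu and Wang \cite{CLLW} did this for superlinear coefficients with a truncated Euler--Maruyama (TEM) particle scheme. They assume, as in Wang \cite{Wang}, that the dissipativity in the state dominates the dependence on the law. Their bounds then give accuracy $\e$ in the $L^2$-Wasserstein distance with about $\e^{-(d\vee4)}$ particles and step size $\e^2$. Up to logarithms, the number of coefficient evaluations is therefore
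\begin{equation}\label{gamma}
\e^{-\gamma},\qquad \gamma=(d\vee4)+2 .
\end{equation}
Related results cover coefficients that are superlinear in the law \cite{Soni}, dissipativity at long distances \cite{BaoHao,Huang}, and self-interacting approximations \cite{DJL,ABCK}. All of them impose a contraction or smallness condition, which forces uniqueness of the invariant measure. Linear stability can replace smallness in results on propagation of chaos and local convergence \cite{DT,Cormier}.

Strong interaction is the source of the most interesting behavior of \eqref{mv}. There may be several invariant measures, some of them unstable \cite{Dawson}, and the law may oscillate forever \cite{Scheutzow}. Existence of invariant measures is known in great generality; see \cite{HWX} and its references. Newton-type methods find several of them in practice \cite{BKP,CSV}. On the negative side, computing a stationary distribution of a finite-state nonlinear Markov chain is PPAD-complete \cite{YGH}. To our knowledge, neither a convergence rate nor a lower bound is known for \eqref{mv} with general strong interaction. Can its invariant measures be computed at all, and at what cost?

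We answer this question for coefficients that are $K$-Lipschitz in the Wasserstein distance. Let $T\mu$ be the invariant measure of the ordinary SDE obtained by freezing the law in \eqref{mv} at $\mu$. Call $\mu$ \emph{$\e$-invariant} if it lies within $\e$ of $T\mu$, and let $\comp(\e)$ be the least number of coefficient evaluations with which a randomized algorithm finds such a measure. Our main result, Corollary \ref{main}, states that for all large $K$
\begin{equation}\label{weyl}
C^{-1}K^{d/s}\le\liminf_{\e\to0}\frac{\log\comp(\e)}{\log(1/\e)}
\le\limsup_{\e\to0}\frac{\log\comp(\e)}{\log(1/\e)}\le CK^{d/s},
\end{equation}
where $s=2$ for additive noise, $s=1$ in general, and $C$ does not depend on $K$. The exponent counts modes, as in Weyl's law. A perturbation of the drift with frequency $\xi$ moves the invariant measure by about $|\xi|^{-2}$, and one of the noise moves it by about $|\xi|^{-1}$. Only frequencies $|\xi|\lesssim K^{1/s}$ can thus be sustained by the interaction. The contributions are the following.

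\begin{itemize}
\item The invariant measures are determined by at most $CK^{d/s}$ real order parameters (Theorem \ref{reduction}). This follows from a stability estimate for invariant measures in a negative Sobolev norm of the coefficients.
\item A branching TEM scheme locates all invariant measures at polynomial cost (Theorem \ref{upper}). It needs no smallness, uniqueness, stability, gradient structure or differentiability in the law.
\item For almost every finite-dimensional perturbation there are finitely many invariant measures. The same scheme then approximates this set in the Hausdorff distance at the cost \eqref{gamma} (Theorem \ref{generic}).
\item No algorithm has a worst-case exponent of smaller order than $K^{d/s}$ (Theorem \ref{lower}). In particular, even for $d=1$, no positive order of convergence holds for all interaction strengths.
\end{itemize}

Several ideas come from elsewhere. Determining modes and generic finiteness of steady states go back to the Navier--Stokes theory of Foias, Prodi and Temam \cite{FP,FT}. Subdivision with pruning is used in \cite{DH}, and Attias et al.\ \cite{ADDYZ} show that it is efficient for randomly perturbed finite-dimensional fixed point problems. Hiding a fixed point at the end of a path is due to Hirsch, Papadimitriou and Vavasis \cite{HPV}; see \cite{CT} for randomized algorithms, and Rubinstein \cite{Rub} for the use of error-correcting codes. The sharp exponent in \eqref{weyl} requires hard maps that are Lipschitz from an averaged $\ell^1$ norm to the maximum norm, with a constant independent of the dimension. We construct them from a code that works at all scales simultaneously.

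Section 2 gives the assumptions and preliminaries. Section 3 proves the finite-dimensional reduction. Section 4 constructs and analyzes the scheme. Section 5 proves the lower bound, and Section 6 gives examples.

\section{Notations and Preliminaries}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\jp x=(1+|x|^2)^{1/2}$, and $\|h\|_{\rm Lip}=\|h\|_\infty+\operatorname{Lip}(h)$. Fix $q\in\{1,2\}$, with conjugate exponent $q'$. Let $\W=\W_q$ be the Wasserstein distance on $\mathcal P_q(\R^d)$, let $\|\mu\|=\mu(|\cdot|^q)^{1/q}$, and let $\mathcal B_R=\{\mu:\|\mu\|\le R\}$. The coefficients form the pair $\cc=(f,g)$, with values in $\R^d\times\R^{d\times d}$, and $\cc_\mu=\cc(\cdot,\mu)$. The following hold for all $x,y\in\R^d$ and $\mu,\nu\in\mathcal P_q(\R^d)$.

\begin{assp}\label{A1}
For some $L>0$ and $\alpha\ge0$,
\[
|\cc_\mu(x)-\cc_\mu(y)|\le L(1+|x|+|y|)^\alpha|x-y|,\qquad |\cc_\mu(0)|\le L(1+\|\mu\|).
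\]
\end{assp}

\begin{assp}\label{A2}
For some $p_0>2$, $\lambda>0$ and $\ell\ge0$, with $\ell=0$ if $q=2$,
\[
2(x-y)^\top\big(f(x,\mu)-f(y,\mu)\big)+(p_0-1)|g(x,\mu)-g(y,\mu)|^2\le\big(LI_{\{|x-y|\le\ell\}}-\lambda\big)|x-y|^2 .
\]
\end{assp}

\begin{assp}\label{A3}
For some $\lambda_1>\lambda_2\ge0$ and $p>p_*$,
\[
2x^\top f(x,\mu)+(p-1)|g(x,\mu)|^2\le L-\lambda_1|x|^2+\lambda_2\|\mu\|^2 .
\]
Here $p_*$ is a large number, depending only on $d$ and $\alpha$, which is fixed by the proofs of Proposition \ref{stability} and Lemma \ref{solver}.
\end{assp}

\begin{assp}\label{A4}
For some $K\ge1$, $\ |\cc_\mu(x)-\cc_\nu(x)|\le K\,\W(\mu,\nu)$.
\end{assp}

Assumption \ref{A2} has the same measure on both sides, and $K$ is unrestricted. Thus the case $q=2$ keeps the dissipativity in the state from \cite{CLLW} and drops the requirement that it dominate the interaction. The case $q=1$ also allows multi-well drifts.

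All constants above except $K$ are called \emph{structural}. For fixed structural constants, $\mathcal E_1(K)$ is the class of all equations satisfying Assumptions \ref{A1}--\ref{A4}, and $\mathcal E_2(K)$ is the subclass with $g=0$. We treat $\mathcal E_s(K)$ for both values of $s$ at once. When $s=2$, every coefficient pair below has second component zero. The letter $C$ denotes constants that depend only on the structural ones, and $C_K$ may also depend on $K$. The notation $\widetilde O$ hides such constants and powers of logarithms.

Set $R_0^2=(L+d)/(\lambda_1-\lambda_2)$. For a constant $L'$, let $\CC$ be the set of pairs $\bb=(b,\sigma)$ of functions of $x$ such that
\begin{equation}\label{C}
\begin{gathered}
|\bb(x)-\bb(y)|\le L'(1+|x|+|y|)^\alpha|x-y|,\qquad|\bb(0)|\le L',\\
2(x-y)^\top(b(x)-b(y))+\tfrac{p_0}2|\sigma(x)-\sigma(y)|^2\le\big(LI_{\{|x-y|\le\ell\}}-\tfrac\lambda2\big)|x-y|^2,\\
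2x^\top b(x)+(p-2)|\sigma(x)|^2\le L'-\tfrac{\lambda_1}2|x|^2 .
\end{gathered}
\end{equation}
This set is convex and closed under uniform convergence. Since $1<p_0/2<p_0-1$, Young's inequality gives structural constants $L'$ and $\varrho\in(0,1]$, fixed from now on, such that
\begin{equation}\label{adm}
\cc_\mu+h\in\CC\qquad\text{whenever }\mu\in\mathcal B_{R_0+2}\text{ and }\|h\|_{\rm Lip}\le\varrho .
\end{equation}

For $\bb\in\CC$, consider the SDE $\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd B_t+\dd\widetilde B_t$. Denote its semigroup by $P_t$ and its generator by $\A=a:\nabla^2+b\cdot\nabla$, where $a=(I+\sigma\sigma^\top)/2$. The function $V=\jp x^{p-1}$ satisfies
\begin{equation}\label{lyap}
\A V\le C-V/C .
\end{equation}
Hence the SDE is well posed and has an invariant measure, and every invariant measure gives $V$ an integral at most $C$.

\begin{lemma}\label{frozen}
For $\bb\in\CC$ we have $\W(\mu P_t,\nu P_t)\le Ce^{-t/C}\W(\mu,\nu)$, so the invariant measure $\m=\m[\bb]$ is unique. For $\varphi\in C_c^\infty(\R^d)$, the function $u=\int_0^\infty(P_t\varphi-\m(\varphi))\dd t$ satisfies
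\begin{equation}\label{grad}
\operatorname{Lip}(u)\le C\|\nabla\varphi\|_\infty,\qquad\|\nabla u\|_{L^2(\m)}\le C\|\nabla\varphi\|_{L^{q'}(\m)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=2$. Synchronous coupling gives $\E|X^x_t-X^y_t|^2\le e^{-\lambda t/2}|x-y|^2$. By the Cauchy--Schwarz inequality, the local Lipschitz constant of $P_t\varphi$ is at most $e^{-\lambda t/4}(P_t|\nabla\varphi|^2)^{1/2}$. Integration in $t$ and invariance give \eqref{grad}.

Let $q=1$. Following Eberle \cite{Eberle}, reflect $\widetilde B$ until the two solutions meet, and use the same $B$. Before the meeting time, their distance $r$ has drift at most $\frac r2(LI_{\{r\le\ell\}}-\lambda/2)$ and quadratic variation of rate at least $4$. Put $N=L\ell+1$ and $\psi(r)=Ne^{-N\ell}r+1-e^{-Nr}$. This function is concave and comparable to $r$, and
\[
2\psi''+\tfrac r2\big(LI_{\{r\le\ell\}}-\lambda/2\big)\psi'\le-\psi/C .
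\]
It\^o's formula gives the contraction. Then $\operatorname{Lip}(P_t\varphi)\le Ce^{-t/C}\|\nabla\varphi\|_\infty$, which gives \eqref{grad} because $\m$ has full support.
\end{proof}

The lemma applies to any $\cc_\mu$, with constants depending on $\|\mu\|$. Define
\[
T\mu=\m[\cc_\mu],\qquad\res(\mu)=\W(\mu,T\mu).
\]
The set $\mathcal I$ of invariant measures of \eqref{mv} in $\mathcal P_q(\R^d)$ is the fixed point set of $T$, and $\mu$ is $\e$-invariant if $\res(\mu)\le\e$. Assumption \ref{A3} gives $\lambda_1\|T\mu\|^2\le L+d+\lambda_2\|\mu\|^2$. Therefore $T$ maps $\mathcal B_{R_0}$ into the convex compact set
\[
\mathcal K=\{\mu\in\mathcal B_{R_0}:\mu(V)\le C\},
\]
and $\mathcal I\subset\mathcal K$. Proposition \ref{stability} below shows that $T$ is Lipschitz on $\mathcal K$, so $\mathcal I\neq\emptyset$ by the Schauder--Tychonoff theorem.

The \emph{cost} of an algorithm is the number of its evaluations of $\cc(x,\mu)$. The algorithm may know the class, be adaptive and use randomness. We define $\comp(\e)$ as the least cost bound under which some algorithm returns an $\e$-invariant measure with probability at least $1/2$, for every equation in $\mathcal E_s(K)$.

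\begin{rem}\label{criterion}
Under the global dissipativity condition of \cite{CLLW}, synchronous coupling makes $T$ a contraction. Then $\res(\mu)$ is comparable to the distance from $\mu$ to the invariant measure, so our error criterion reduces to the usual one. In general, Theorem \ref{lower}(b) shows that this distance cannot be controlled uniformly over the class at any finite cost.
\end{rem}

\section{Finite-Dimensional Reduction}

For functions $J$ and bounded functions $\delta$, both with the same range as $\cc$, set
\[
\|J\|_s=\sum_{i=0}^s\int\jp x^3|\nabla^iJ|\,\dd x,\qquad
\|\delta\|_{-s}=\sup_{\|J\|_s\le1}\int\delta\cdot J\,\dd x\ \le\ \|\delta\|_\infty .
\]
The weak norm $\|\cdot\|_{-s}$ is small on rapidly oscillating functions.

\begin{prop}\label{stability}
If $\bb_0,\bb_1\in\CC$ and $\delta=\bb_1-\bb_0$ is bounded, then
\[
\W(\m[\bb_0],\m[\bb_1])\le C\|\delta\|_{-s}.
\]
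\end{prop}

\begin{proof}
Below, $N$ denotes exponents that depend only on $d$ and $\alpha$. References to elliptic estimates are to \cite{GT}.

\emph{Step 1: regularity.} Fix $\bb\in\CC$ and $\varphi\in C_c^\infty$, and take $\m,u$ from Lemma \ref{frozen}. The process $u(X_t)+\int_0^t(\varphi-\m(\varphi))(X_r)\dd r$ is a martingale. Hence $u$ agrees on each ball with the classical solution of the corresponding Dirichlet problem, so $u\in C^2$ and $\A u=\m(\varphi)-\varphi$. Since $a$ is locally Lipschitz and elliptic and $b$ is locally bounded, $\m$ has a continuous positive density $\rho\in H^1_{\rm loc}$ \cite{BKR}. It is a weak solution of
\[
\partial_i\big(a_{ij}\partial_j\rho+(\partial_ja_{ij}-b_i)\rho\big)=0 .
\]
We claim that
\begin{equation}\label{J}
|\nabla^2u|\le C_\varphi\jp x^N,\qquad\text{and}\qquad
J:=\rho\,(\nabla u,\ \nabla^2u\,\sigma)\quad\text{satisfies}\quad\|J\|_s\le C\|\nabla\varphi\|_{L^{q'}(\m)} .
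\end{equation}

Given $z\in\R^d$, put $\eta_z=\jp z^{-3\alpha-2}/C$ and change variables by $x=z+\eta_za(z)^{1/2}\xi$. Let $D_r=\{|\xi|<r\}$. For large $C$, the image of $D_2$ lies in the ball $B(z,1)$, and the image of $D_1$ contains $B(z,\eta_z/2)$. The operator $\eta_z^2\A$ becomes $\tilde a:\nabla^2+\tilde b\cdot\nabla$. By \eqref{C}, on $D_2$ we have $|\tilde a-I|\le1/2$ and $|\tilde b|\le1$, and both coefficients are $1$-Lipschitz. Write $\tilde\rho,\tilde u,\tilde\varphi$ for $\rho,u,\eta_z^2(\varphi-\m(\varphi))$ in the variable $\xi$. The interior Schauder estimate and the Lipschitz bound on $u$ give the first part of \eqref{J}.

By Harnack's inequality (Theorem 8.20), $\tilde\rho$ is comparable to $\rho(z)$ on $D_{3/2}$. Caccioppoli's inequality then bounds $\tilde\rho$ in $H^1$. If $s=2$, then $\Delta\tilde\rho=\operatorname{div}(\tilde b\tilde\rho)$, and the interior $H^2$ estimate gives one more derivative. In both cases
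\begin{equation}\label{rho}
\|\tilde\rho\|_{H^s(D_1)}\le C\rho(z).
\end{equation}
Moreover,
\begin{equation}\label{u}
\|\nabla\tilde u\|_{H^2(D_1)}\le C\big(\|\nabla\tilde u\|_{L^2(D_{3/2})}+\|\nabla\tilde\varphi\|_{L^2(D_{3/2})}\big).
\end{equation}
To see this, test the equation for $\tilde u$ against a fixed bump function and integrate by parts once. This bounds a weighted mean of $\tilde\varphi$ by $C\|\nabla\tilde u\|_{L^2(D_{3/2})}$. By Poincar\'e's inequality, the right side of \eqref{u} therefore controls the $H^1(D_{3/2})$ norms of $\tilde\varphi$ and of $\tilde u$ minus its mean. Now apply the interior $H^2$ estimate (Theorem 9.11), first to $\tilde u$ and then to its difference quotients.

Let $E_z$ be the image of $D_{3/2}$ and let $G=|\nabla u|+|\nabla\varphi|$. Leibniz's rule, \eqref{rho}, \eqref{u} and Harnack's inequality give
\[
\sum_{i\le s}\int_{B(z,\eta_z/2)}|\nabla^iJ|\,\dd x\le C\jp z^N\rho(z)\|G\|_{L^2(E_z)}
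\le C\jp z^N\m(B(z,1))^{1/2}\|G\|_{L^2(\m)} .
\]
Here $\m(B(z,1))\le C\jp z^{1-p}$, and a unit cube near $z$ is covered by $C\jp z^N$ balls of this type. Multiply by $\jp z^3$ and sum over the unit cubes. The sum converges if $p_*$ is large, and \eqref{grad} completes the proof of \eqref{J}.

\emph{Step 2: differentiation along a segment.} Let $\bb_t=\bb_0+t\delta\in\CC$ for $t\in[0,1]$, and give the associated objects the index $t$. By \eqref{J} and the moment bound, It\^o's formula in the stationary regime gives $\m_\tau(\A_\tau u_t)=0$. Therefore
\[
\m_\tau(\varphi)-\m_t(\varphi)=\m_\tau\big((\A_\tau-\A_t)u_t\big).
\]
The right side is at most $C_{\varphi,\delta}|\tau-t|$ in absolute value, so $t\mapsto\m_t$ is weakly continuous. Divide by $\tau-t$ and let $\tau\to t$. The moment bound gives uniform integrability, and we obtain
\begin{equation}\label{response}
\frac{\dd}{\dd t}\m_t(\varphi)=\int\delta\cdot J_t\,\dd x,\qquad
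\Big|\frac{\dd}{\dd t}\m_t(\varphi)\Big|\le C\|\delta\|_{-s}\|\nabla\varphi\|_{L^{q'}(\m_t)} .
\end{equation}

\emph{Step 3: conclusion.} For $q=1$, integrate \eqref{response} and use Kantorovich duality. For $q=2$, it follows from \eqref{response} that, for $\phi\in C_c^\infty((0,1)\times\R^d)$,
\[
\Big|\int_0^1\m_t(\partial_t\phi)\,\dd t\Big|\le C\|\delta\|_{-s}\|\nabla\phi\|_{L^2(\dd t\,\m_t)} .
\]
The Riesz theorem gives a field $v$ with $\partial_t\m_t+\operatorname{div}(v_t\m_t)=0$ and $\|v\|_{L^2(\dd t\,\m_t)}\le C\|\delta\|_{-s}$. A weakly continuous solution of this equation satisfies $\W_2(\m_0,\m_1)\le\int_0^1\|v_t\|_{L^2(\m_t)}\dd t$ \cite[Theorem 8.3.1]{AGS}. This proves the assertion.
\end{proof}

\begin{lemma}\label{projection}
For each integer $n\ge1$ there is a linear projection $\Lambda$, defined on locally bounded coefficient pairs, whose range $H\subset C_c^\infty$ has dimension at most $Cn^d$, such that
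\[
\|\Lambda\delta\|_\infty\le C\|\delta\|_\infty,\qquad\|\delta-\Lambda\delta\|_{-s}\le Cn^{-s}\|\delta\|_\infty .
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z^d$, put $n_j=\lfloor n\jp j^{-3/2}\rfloor$. If $n_j=0$, let $\Lambda\delta=0$ on $j+[0,1)^d$. Otherwise divide this cube into $n_j^d$ equal cells. The total number of cells is at most $n^d\sum_j\jp j^{-3d/2}\le Cn^d$. Fix a nonzero $\zeta\ge0$ in $C_c^\infty((0,1)^d)$, and let $\zeta_Q$ be its rescaled copy on the cell $Q$. On $Q$, let $\Lambda\delta$ be the unique product of $\zeta_Q$ with an affine function such that $\delta-\Lambda\delta$ is orthogonal to all affine functions. Then $\Lambda^2=\Lambda$, and scaling gives the first bound.

Subtracting an affine function from $J$ and using Poincar\'e's inequality, we find
\[
\Big|\int_Q(\delta-\Lambda\delta)\cdot J\Big|\le C\|\delta\|_\infty n_j^{-s}\int_Q|\nabla^sJ|\le C\|\delta\|_\infty n^{-s}\jp j^3\int_Q|\nabla^sJ| .
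\]
On a unit cube with $n_j=0$ we have $1\le n^{-s}\jp j^3$, so the last bound holds with $|J|$ in place of $|\nabla^sJ|$. Summation gives the result.
\end{proof}

We fix a basis of $H$ and write $|h|$ for the maximum norm of the coordinates of $h\in H$.

\begin{theorem}[Finitely many order parameters]\label{reduction}
There are a projection $\Lambda$ as above, with $k:=\dim H\le CK^{d/s}$, and a constant $A\ge1$, both depending only on the class $\mathcal E_s(K)$, with the following property. For every equation in the class,
\begin{equation}\label{squeeze}
\W\big(\m[\cc_\mu+h],\m[\cc_\nu+h']\big)\le\tfrac1{16}\W(\mu,\nu)+A\,\big|(\Lambda\cc_\mu+h)-(\Lambda\cc_\nu+h')\big|
\end{equation}
whenever $h,h'\in H$ and $\cc_\mu+h,\ \cc_\nu+h'\in\CC$. Also,
\begin{equation}\label{Abounds}
|\Lambda\cc_\mu-\Lambda\cc_\nu|\le A\,\W(\mu,\nu),\qquad\|h\|_{\rm Lip}\le A|h| .
\end{equation}
In particular, $\mu\mapsto\Lambda\cc_\mu$ is a bi-Lipschitz embedding of $\mathcal I$ into $\R^k$.
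\end{theorem}

\begin{proof}
The difference $\delta=\cc_\mu+h-\cc_\nu-h'$ equals $\Lambda\delta+(I-\Lambda)(\cc_\mu-\cc_\nu)$. By Proposition \ref{stability} and Lemma \ref{projection}, the left side of \eqref{squeeze} is at most
\[
C\|\Lambda\delta\|_\infty+Cn^{-s}K\,\W(\mu,\nu).
\]
Take the least $n$ with $Cn^{-s}K\le1/16$. Equivalence of norms on $H$ gives $A$. For $\mu,\nu\in\mathcal I$, \eqref{squeeze} yields $\W(\mu,\nu)\le2A|\Lambda\cc_\mu-\Lambda\cc_\nu|$.
\end{proof}

\section{Branching TEM Scheme and Convergence Rate}

\subsection{The Frozen Equation}

The basic step of the scheme simulates an SDE without interaction. Given $\bb\in\CC$ and $\Delta\in(0,1]$, let $\Pi$ be the projection onto the centered ball of radius $\Delta^{-\kappa}$, where $\kappa=1/(8\alpha+8)$. With $t_j=j\Delta$, the TEM iteration \cite{LMY,CLLW} is
\begin{equation}\label{tem}
Y_0=0,\qquad Y_{j+1}=\Pi\,\Phi_j(Y_j),\qquad\Phi_j(x)=x+b(x)\Delta+\sigma(x)\Delta B_j+\Delta\widetilde B_j,
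\end{equation}
where $\Delta B_j$ and $\Delta\widetilde B_j$ are the Brownian increments on $[t_j,t_{j+1}]$. The next lemma uses known arguments \cite{BIK,CLLW}. We include them because uniformity over $\CC$ is needed.

\begin{lemma}\label{solver}
For $\bb\in\CC$ and $r,\beta\in(0,1)$, there is a procedure $\mathrm{TEM}(\bb,r)$ that uses $\widetilde O(r^{-\gamma})\log(2/\beta)$ evaluations of $\bb$ and returns a finitely supported measure within distance $r$ of $\m[\bb]$ with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
On the truncation ball, $\bb$ and its Lipschitz constant are at most $C\Delta^{-1/8}$. Hence each $L^n$ norm of $\Phi_j(x)-x$ is at most $C_n\Delta^{3/8}$. Taylor's formula with third order remainder gives
\[
\E V(\Phi_j(x))\le V(x)+\Delta\A V(x)+C\Delta^{9/8}V(x).
\]
Since $V\circ\Pi\le V$, \eqref{lyap} implies $\sup_j\E V(Y_j)\le C$ for $\Delta\le1/C$.

Let $X$ be the exact solution started from $Y_{j_0}$ at time $t_{j_0}$, with the same noise. Then $X_{t_{j+1}}=\Phi_j(\Pi X_{t_j})+e_j'+e_j''$, where
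\[
e_j'=X_{t_j}-\Pi X_{t_j}+\int_{t_j}^{t_{j+1}}\big(b(X_t)-b(\Pi X_{t_j})\big)\dd t,\qquad
e_j''=\int_{t_j}^{t_{j+1}}\big(\sigma(X_t)-\sigma(\Pi X_{t_j})\big)\dd B_t .
\]
For large $p_*$, the moment bounds give $\|X_{t_j}-\Pi X_{t_j}\|_{L^4}\le C\Delta^{3/2}$ and $\|X_t-X_{t_j}\|_{L^4}\le C\Delta^{1/2}$. Thus $\|e_j'\|_{L^2}\le C\Delta^{3/2}$ and $\|e_j''\|_{L^2}\le C\Delta$. Put $D_j=\Pi X_{t_j}-Y_j$. The map $\Pi$ is $1$-Lipschitz, $e''_j$ is a martingale increment, and $p_0/2>1$. So \eqref{C} and Young's inequality give
\[
\E|D_{j+1}|^2\le(1+C\Delta)\E|D_j|^2+C\Delta^2 .
\]
The $L^2$ error is therefore at most $C\Delta^{1/2}$ on time intervals of bounded length.

By Lemma \ref{frozen}, choose $n$ with $t_n\le C$ such that $P_{t_n}$ contracts $\W$ by a factor $1/2$. Then
\[
\W(\operatorname{Law}Y_{j+n},\m)\le\tfrac12\W(\operatorname{Law}Y_j,\m)+C\Delta^{1/2}.
\]
With $\Delta=r^2/C$, the law is within $r/6$ of $\m$ after $\widetilde O(r^{-2})$ steps.

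By \cite[Theorem 1]{FG}, the empirical measure of $M$ independent samples from a law with $(p-1)$th moment at most $C$ has mean square $\W_2$ error at most $CM^{-2/(d\vee4)}\log(1+M)$. Hence $\widetilde O(r^{-(d\vee4)})$ independent copies of \eqref{tem} give a measure within $r/3$ of $\m$ with probability at least $3/4$. Repeat this $C\log(2/\beta)$ times. By Hoeffding's inequality, with probability at least $1-\beta$ more than half of the runs succeed. As in \cite{HS}, return a run that lies within $2r/3$ of more than half of the runs, or the first run if there is none. On that event, the returned measure is within $r$ of $\m$.
\end{proof}

\subsection{The Scheme and Its Worst-Case Cost}

The scheme subdivides the space $H\cong\R^k$ of order parameters. It attaches a particle cloud to each cube and discards the cube if the cloud is inconsistent with it. Put
\[
r_n=2^{-n}\frac{\varrho}{3A^2},\qquad\eta_n=\frac{r_n}{16A}.
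\]
Let $\mathcal Q_n$ be the nested grids of half-open cubes of side $\eta_n$ in $H$, and let $\theta_Q$ be the center of $Q$. For $\mu\in\mathcal B_{R_0+1}$, Riemann sums with $C_Kr_n^{-d}$ evaluations of $\cc_\mu$ give a point $\hat\theta_n(\mu)\in H$ with
\[
|\hat\theta_n(\mu)-\Lambda\cc_\mu|\le\eta_n .
\]
Fix a finite set $\mathcal N\subset\mathcal B_{R_0+1}$ of finitely supported measures that comes within $r_0$ of each point of $\mathcal K$. A \emph{node} of level $n$ is a pair $(Q,\mu)$ with $Q\in\mathcal Q_n$. It is \emph{retained} if
\begin{equation}\label{test}
\|\mu\|\le R_0+1\qquad\text{and}\qquad|\hat\theta_n(\mu)-\theta_Q|\le2Ar_n .
\end{equation}
The branching TEM scheme is as follows.
\begin{enumerate}
\item Start with the finitely many retained nodes in $\mathcal Q_0\times\mathcal N$.
\item For each retained node $(Q,\mu)$ of level $n$ and each of the $2^k$ cubes $Q'\in\mathcal Q_{n+1}$ contained in $Q$, compute
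\begin{equation}\label{child}
\nu=\mathrm{TEM}\big(\cc_\mu+\theta_{Q'}-\hat\theta_n(\mu),\ r_n/4\big).
\end{equation}
Keep the child $(Q',\nu)$ if it passes the test \eqref{test} at level $n+1$.
\item At the last level, return the measures of the retained nodes.
\end{enumerate}
In \eqref{child} we have $|\theta_{Q'}-\hat\theta_n(\mu)|\le3Ar_n$. By \eqref{Abounds} and \eqref{adm}, the simulated coefficients thus belong to $\CC$.

\begin{theorem}\label{upper}
Let $K\ge1$ and $\e\in(0,1/2]$. The last level and the confidence parameter $\beta$ can be chosen, depending only on $\e$ and the class, so that the following holds for every equation in $\mathcal E_s(K)$. The scheme has cost $\widetilde O(\e^{-k-\gamma})$, where $k\le CK^{d/s}$. With probability at least $1-\e$,
\begin{enumerate}
\item[(a)] every invariant measure is within distance $\e$ of a returned measure;
\item[(b)] every returned measure is $\e$-invariant.
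\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that all calls of TEM achieve their accuracy. Write $\m'$ for the exact invariant measure of the coefficients in \eqref{child}. The image of these coefficients under $\Lambda$ is within $\eta_n$ of $\theta_{Q'}$.

Fix $\mu^*\in\mathcal I$ and put $\theta^*=\Lambda\cc_{\mu^*}$. We show that each level has a retained node $(Q,\mu)$ with
\begin{equation}\label{track}
\theta^*\in Q,\qquad\W(\mu,\mu^*)\le r_n .
\end{equation}
Any node satisfying \eqref{track} passes the test, because $\|\mu\|\le R_0+r_n$ and $|\hat\theta_n(\mu)-\theta_Q|\le2\eta_n+Ar_n$. Such a node exists at level $0$. Given one at level $n$, take its child with $\theta^*\in Q'$. By \eqref{squeeze},
\[
\W(\nu,\mu^*)\le\frac{r_n}4+\W(\m',T\mu^*)\le\frac{r_n}4+\frac{r_n}{16}+2A\eta_n<r_{n+1}.
\]
This proves \eqref{track} by induction.

Next let $(Q',\nu)$ be any retained child of $(Q,\mu)$. By \eqref{squeeze}, $\W(\m',T\mu)\le3A^2r_n$, so $\W(\mu,\nu)\le\res(\mu)+C_Kr_n$. The test for the child gives $|\Lambda\cc_\nu-\theta_{Q'}|\le C_Kr_n$. Another use of \eqref{squeeze} yields
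\[
\res(\nu)\le\frac{r_n}4+\W(\m',T\nu)\le\frac1{16}\res(\mu)+C_Kr_n .
\]
Residuals at level $0$ are at most $C$. It follows that
\begin{equation}\label{resid}
\res(\mu)\le C_Kr_n\qquad\text{for every retained node of level }n .
\end{equation}
Stop at the first level with $C_Kr_n\le\e$, where $C_K\ge1$. Then (a) and (b) hold.

It remains to count the calls, and this count does not depend on their success. Each cube occurs at most once among the descendants of a given measure in $\mathcal N$. By \eqref{test}, all retained cubes lie in a fixed bounded subset of $H$. Level $n$ therefore has at most $C_Kr_n^{-k}$ retained nodes, and there are at most $C_K\e^{-k}$ calls in total. Take $\beta=\e^{k+1}/C_K$ and apply Lemma \ref{solver} and the union bound. The quadratures cost no more than the calls, because $d\le\gamma$.
\end{proof}

The scheme evaluates the coefficients only at measures with $\widetilde O(\e^{-(d\vee4)})$ atoms. Charging for these atoms, and for the distance computations in Lemma \ref{solver}, adds a constant depending only on $d$ to the exponent.

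\subsection{The Generic Convergence Rate}

Call an equation \emph{regular} if $\mathcal I$ is finite and, for some constant $D$,
\begin{equation}\label{regular}
\operatorname{dist}(\mu,\mathcal I)\le D\res(\mu)\qquad\text{for all }\mu\in\mathcal B_{R_0+1}.
\end{equation}
This is a nondegeneracy condition, and it does not require stability. Contractive equations are regular by Remark \ref{criterion}.

\begin{theorem}\label{generic}
Let $\cc\in\mathcal E_s(K)$.
\begin{enumerate}
\item[(a)] If $\cc$ is regular, then with probability at least $1-\e$ the scheme of Theorem \ref{upper} has cost $\widetilde O(\e^{-\gamma})$ and its output is within Hausdorff distance $O(\e)$ of $\mathcal I$. Here the constants depend on $\cc$.
\item[(b)] For Lebesgue almost every $h\in H$ such that $\cc+h\in\mathcal E_s(K)$, the equation with coefficients $\cc+h$ is regular.
\end{enumerate}
\end{theorem}

After a slight relaxation of the structural constants, a given equation satisfies $\cc+h\in\mathcal E_s(K)$ for all small $h\in H$. For additive noise, $h$ is just an external drift.

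\begin{proof}
(a) Work on the event that all calls succeed. By \eqref{resid} and \eqref{regular}, each retained measure of level $n$ is within $O(r_n)$ of $\mathcal I$. Together with \eqref{track}, this gives the Hausdorff bound. By \eqref{test}, each retained cube is within $O(r_n)$ of the finite set $\{\Lambda\cc_{\mu^*}:\mu^*\in\mathcal I\}$. Each level thus has a bounded number of retained nodes, and the cost is $\widetilde O(\sum_nr_n^{-\gamma})=\widetilde O(\e^{-\gamma})$.

(b) Define
\[
\mathcal M=\big\{(\mu,h)\in\mathcal B_{R_0+2}\times H:\ \cc_\mu+h\in\CC,\ \mu=\m[\cc_\mu+h]\big\}.
\]
On $\mathcal M$, the moment $\mu(V)$ is bounded, and $h$ is bounded by \eqref{C}. The set is closed by \eqref{squeeze} and \eqref{Abounds}, hence compact. Put $\theta(\mu,h)=\Lambda\cc_\mu+h$ and $\Theta=\theta(\mathcal M)$. For two points of $\mathcal M$, the same inequalities give
\begin{equation}\label{graph}
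\W(\mu,\mu')\le2A|\theta-\theta'|,\qquad|h-h'|\le(1+2A^2)|\theta-\theta'| .
\end{equation}
So $\theta$ is injective and $h=\Psi(\theta)$ for a Lipschitz map $\Psi$, which we extend to a Lipschitz map $H\to H$.

By Rademacher's theorem and the area formula \cite{EG}, almost every $h$ has the following property: at each point of $\Psi^{-1}(h)$, the map $\Psi$ is differentiable with invertible derivative. Fix such an $h$ with $\cc+h\in\mathcal E_s(K)$. The set $\Theta_h=\Theta\cap\Psi^{-1}(h)$ corresponds to the invariant measures of $\cc+h$. It is nonempty and compact, and its points are isolated, so it is finite. Invertibility of the derivatives and compactness of $\Theta$ give
\begin{equation}\label{errbound}
\operatorname{dist}(\theta,\Theta_h)\le D'|\Psi(\theta)-h|\qquad\text{for all }\theta\in\Theta .
\end{equation}

Let $\mu\in\mathcal B_{R_0+1}$, and put $r=\W(\mu,\m[\cc_\mu+h])$. It suffices to prove \eqref{regular} when $2A^2r\le\varrho$, since $\mathcal B_{R_0+1}$ is bounded. For $\nu$ in the closed ball of radius $2r$ about $\mu$, set
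\[
h_\nu=h+\Lambda\cc_\mu-\Lambda\cc_\nu,\qquad\mathcal T(\nu)=\m[\cc_\nu+h_\nu].
\]
This is well defined by \eqref{adm}, applied to $\cc+h$. Since $\Lambda\cc_\nu+h_\nu$ does not depend on $\nu$, \eqref{squeeze} shows that $\mathcal T$ is $\frac1{16}$-Lipschitz. It moves $\mu$ by $r$, so it preserves the ball and has a fixed point $\nu$ there. Then $(\nu,h_\nu)\in\mathcal M$ and $|h_\nu-h|\le2Ar$. By \eqref{errbound} and \eqref{graph}, $\nu$ is within $4A^2D'r$ of an invariant measure of $\cc+h$. As $\W(\mu,\nu)\le2r$, this proves \eqref{regular}.
\end{proof}

\section{Optimality of the Convergence Rate}

We first construct a hard finite-dimensional fixed point problem and then realize it by MV-SDEs.

\subsection{A Hard Fixed Point Problem}

For an integer $N\ge80$, let $Z=\R^N\times\R^N\times\mathbb C$, with points $z=(\theta,y)$ and $\theta=(\theta^1,\theta^2)$. For $v\in\R^N$ or $\R^{2N}$, put $|v|_1=N^{-1}\sum_i|v_i|$ and $|v|_\infty=\max_i|v_i|$. Set
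\[
\|z\|_1=|\theta|_1+|y|,\qquad\|z\|_\infty=|\theta|_\infty+|y| .
\]
In this subsection, $C$ is an absolute constant. We call a map \emph{admissible} if it is $C$-Lipschitz from the first of these norms to the second, and we use the same word for components of maps.

\begin{prop}\label{brouwer}
Let $n\ge1$ and $\delta=10^{-n}$. There is a random admissible map $F:Z\to Z$, with $\|F\|_\infty\le9$ and a unique fixed point $z^*$, that has the following property. If an algorithm makes at most $e^{nN/16}/200$ evaluations of $F$ and returns $z$, then each of the events
\[
\|F(z)-z\|_1\le\delta/12,\qquad\|z-z^*\|_1<1/8
\]
has probability at most $1/10$.
\end{prop}

\begin{proof}
Write $[x]=(x\vee0)\wedge1$.

\emph{Step 1: a multiscale code.} Choose $\mathcal C\subset\{-1,1\}^N$ maximal subject to pairwise Hamming distance at least $N/4$. By Hoeffding's inequality, a Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of the cube, so $|\mathcal C|\ge e^{N/8}$. Put
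\[
S=\Big\{\sum_{j=0}^{n-1}10^{-j}\omega_j:\ \omega_j\in\mathcal C\Big\},\qquad S_0=S\cup\{0\}.
\]
If $v,v'\in S$ first differ in the digit $\omega_j$, then $|v-v'|_1\ge\frac5{18}10^{-j}$ and $|v-v'|_\infty\le\frac{20}910^{-j}$. Also $\frac89\le|v|_1\le|v|_\infty\le\frac{10}9$. Hence $|S|\ge e^{nN/8}$, and distinct $v,v'\in S_0$ satisfy
\begin{equation}\label{code}
|v-v'|_1\ge\delta,\qquad|v-v'|_\infty\le8|v-v'|_1 .
\end{equation}
Let $u=u_1+iu_2$ range over the unit circle $\mathbb S$, and let
\[
\Sigma=\{(\theta,u):\ \theta=(u_1v,u_2v'),\ v,v'\in S_0,\ u\in\mathbb S\}.
\]
By \eqref{code}, $|u_1v-u_1'v'|_\infty\le8|u_1v-u_1'v'|_1+18|u-u'|$, and likewise for the second block. So $(\theta,u)\mapsto\theta$ is admissible on $\Sigma$. Extending each coordinate by McShane's formula and truncating, we get an admissible map
\[
U_0:\R^{2N}\times\mathbb S\to[-2,2]^{2N},\qquad U_0(\theta,u)=\theta\ \text{ on }\Sigma .
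\]
This map is not random.

\emph{Step 2: a hidden curve.} Let $m$ be the largest multiple of $4$ not exceeding $|S|^{1/2}$. Then $m\ge100$ and $m\ge e^{nN/16}/2$. Put $v_{-1}=v_0=v_1=v_2=0$, and sample $v_3,\dots,v_{m+1}$ from $S$ uniformly without replacement. For $-1\le j\le m$ and $t\in[j\pi/2,(j+1)\pi/2]$, set
\[
\Gamma(t)=\big(v_{\rm ev}\cos t,\ v_{\rm odd}\sin t\big),
\]
where ev and odd are the even and odd members of $\{j,j+1\}$. A block changes its index only when its trigonometric factor vanishes, so $\Gamma$ is $2$-Lipschitz in the maximum norm. It vanishes on $[-\pi/2,\pi]$, and $(\Gamma(t),e^{it})\in\Sigma$. Entries whose indices differ by a nonzero multiple of $4$ are distinct. Therefore
\begin{equation}\label{sheets}
|\Gamma(t)-\Gamma(t')|_1\ge\delta\qquad\text{if }t\ne t'\text{ and }e^{it}=e^{it'} .
\end{equation}

\emph{Step 3: the map.} Put $t_*=m\pi/2+1/2$ and $\chi(\theta)=[2-12|\theta|_1/\delta]$. Thus $\chi=1$ for $|\theta|_1\le\delta/12$ and $\chi=0$ for $|\theta|_1\ge\delta/6$. In the following formulas, $\sum_t$ runs over $t\in(-1,t_*+1)$ with $e^{it}=u$. Define
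\[
U(\theta,u)=U_0(\theta,u)+\sum_t[t+1]\,[t_*+1-t]\ \chi\Big(\frac{\theta-\Gamma(t)}2\Big)\big(\Gamma(t)-U_0(\theta,u)\big).
\]
By \eqref{sheets}, the terms have disjoint supports. In each term, the scalar factor lies in $[0,1]$ and has Lipschitz constant at most $C/\delta$. Where this factor is nonzero,
\[
|\Gamma(t)-U_0(\theta,u)|_\infty=|U_0(\Gamma(t),u)-U_0(\theta,u)|_\infty\le C\delta .
\]
Estimating along segments and arcs, we conclude that $U$ is admissible. Also $|U|_\infty\le2$, and
\begin{equation}\label{tube}
U(\theta,e^{it})=\Gamma(t)\qquad\text{if }t\in[0,t_*]\text{ and }|\theta-\Gamma(t)|_1\le\delta/6 .
\end{equation}

Next we define a planar field $G$. For $y=ru$ with $r\ge1$, let
\[
G(\theta,y)=-u+\sum_t\chi(\theta-\Gamma(t))\,\Omega(r,t),\qquad
\Omega(r,t)=[t_*-t]\,e^{it}\big(1-e^{-2\pi i[t\wedge(3-r)]}\big).
\]
Observe that
\begin{equation}\label{support}
\Omega(r,t)\ne0\quad\Longrightarrow\quad0<t<t_*,\quad r<3,\quad\text{and}\quad(t<1\text{ or }r>2).
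\end{equation}
For $y=re^{it}$ with $r\le1$ and $0\le t\le2\pi$, let
\[
G(\theta,y)=-(1-\chi(\theta))\,y-\chi(\theta)\,e^{ir(t-2\pi[t])}.
\]
The function $t-2\pi[t]$ vanishes at $0$ and $2\pi$, so $r(t-2\pi[t])$ is Lipschitz in $y$. The two definitions agree at $r=1$, by \eqref{support} and because $\Gamma=0$ on $[0,1]$. Hence $|G|\le3$ and $\delta G$ is admissible.

Let $\Pi_4$ be the projection onto the disc of radius $4$, and set
\[
F(\theta,y)=\Big([\,|y|-1\,]\,U(\theta,y/|y|),\ \ \Pi_4y+\delta G(\theta,y)\Big),
\]
where the first component is $0$ for $|y|\le1$. This map is admissible, and $\|F\|_\infty\le9$.

\emph{Step 4: approximate fixed points.} Suppose that $\|F(z)-z\|_1\le\delta/12$, and put $r=|y|$. If $r>4$, the second component moves by more than $\delta$. Thus $r\le4$ and $|G(z)|\le1/12$. If $r\le1$, the first component of $F$ vanishes, so $\chi(\theta)=1$ and $|G(z)|=1$, which is impossible.

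Therefore $r>1$, and the sum defining $G$ has a nonzero term, with parameter $t$. By \eqref{support}, either $\Gamma(t)=0$ or $r>2$. In both cases \eqref{tube} shows that the first component of $F(z)$ is $\Gamma(t)$. Hence $|\theta-\Gamma(t)|_1\le\delta/12$, the cutoff equals $1$, and
\[
G(z)=-e^{it}\big(1-\tau+\tau e^{-2\pi i[t\wedge(3-r)]}\big),\qquad\tau=[t_*-t].
\]
This has modulus $1$ when $\tau=1$. We conclude that
\begin{equation}\label{end}
|t-m\pi/2|<1/2,\qquad y/|y|=e^{it},\qquad|\theta-\Gamma(t)|_1\le\delta/12 .
\end{equation}
Moreover, the expression for $G(z)$ vanishes exactly when $\tau=1/2$ and $r=5/2$. So $F$ has the unique fixed point $z^*=((v_m,0),5/2)$.

\emph{Step 5: the information in one evaluation.} For $|y|\le1$, the value $F(z)$ is not random. For $|y|>1$, put $u=y/|y|$, and choose $j\in\{1,2\}$ with $|u_j|\ge1/\sqrt2$ by a fixed rule. Since $1/\sqrt2>2/3$, \eqref{code} shows that at most one $v\in S_0$ satisfies $|\theta^j-u_jv|_1<\delta/3$. Call it the \emph{label} of $z$. It does not depend on the hidden list.

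A term of $U$ or $G$ can be nonzero at $z$ only if the label is one of the two entries that define $\Gamma(t)$. Hence $F(z)$ is determined by the answer to this question: does the label occur in the list, and if so, at which positions and with which neighbors? We give the algorithm these answers. By conditioning on its own randomness, we may assume that it is deterministic.

Initially the entries up to $v_2$ are known. Call a question \emph{lucky} if its label is in the list but is not yet known. Any other question extends the known initial segment by at most one entry, or excludes at most one element of $S$. The algorithm asks at most $m/100$ questions, and we count its output as one more. Before the first lucky question, the unknown entries are therefore a uniform sample without replacement from at least $|S|/2$ elements. A lucky question thus occurs with probability at most
\[
\Big(\frac m{100}+1\Big)\frac{2m}{|S|}\le\frac1{25}.
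\]
If none occurs, $v_m$ remains unknown. By \eqref{end}, an output with $\|F(z)-z\|_1\le\delta/12$ has label $v_m$, so it would be lucky. This proves the first bound.

An output with $\|z-z^*\|_1<1/8$ determines the first digit of $v_m$, because $5/18>1/4$. If no evaluation was lucky, the conditional probability of a given first digit is at most $2/|\mathcal C|$. Since $1/25+2/|\mathcal C|\le1/10$, the second bound follows.
\end{proof}

\subsection{The Lower Bound for MV-SDEs}

The next condition on $L$ ensures that the class contains a neighborhood of an Ornstein--Uhlenbeck equation. It can always be met by enlarging $L$.

\begin{theorem}\label{lower}
Let $L\ge pd+\lambda+\lambda_1$. There are structural constants $K_0$ and $C$ such that, for each $K\ge K_0$, the following holds for some $\e_K>0$. Consider only those equations in $\mathcal E_s(K)$ that have a unique invariant measure.
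\begin{enumerate}
\item[(a)] Let $\e\le\e_K$. An algorithm that finds an $\e$-invariant measure with probability at least $1/2$ for each of these equations has worst-case cost at least
\[
\frac1{200}\Big(\frac{\e_K}{\e}\Big)^{K^{d/s}/C}.
\]
\item[(b)] No algorithm of bounded cost returns, with probability at least $1/2$ for each of these equations, a measure within $\e_K$ of the invariant measure.
\end{enumerate}
Both statements remain true if one evaluation reveals the whole function $\cc_\mu$ and the exact measure $T\mu$.
\end{theorem}

\begin{proof}
Put $\beta=\lambda+\lambda_1$. Let $\phi$ be the Gaussian density proportional to $e^{-s\beta|x|^2/2}$. Let $\eta$ be the reciprocal of an integer, and put $N=\lfloor\eta^{-d}/4\rfloor$. Choose $4N$ cells of the grid of side $\eta$ in $[0,1]^d$. Fix $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=0$ and $\int\psi^2=1$, and let $\psi_j(x)=\psi((x-x_j)/\eta)$, where $x_j$ is the lower corner of the $j$th cell. Put $a=a_0\eta^2$, with a small structural constant $a_0>0$.

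Embed $Z$ in $\R^{4N}$ by
\[
\iota(\theta,y)=\big(\theta,\ (\operatorname{Re}y)\mathbf 1,\ (\operatorname{Im}y)\mathbf 1\big),\qquad\mathbf 1=(1,\dots,1)\in\R^N .
\]
For $\|z\|_\infty\le9$, define
\[
w_z=1+\frac a\phi\sum_j(\iota z)_j\psi_j,\qquad\mu_z=w_z\phi\,\dd x .
\]
For small $a_0$ we have $|w_z-1|\le1/2$, and $\mu_z$ is a probability measure. In the other direction, associate to any $\mu$ the $4N$ numbers
\[
\frac1{a\eta^d}\Big(\mu(\psi_j)-\int\psi_j\phi\,\dd x\Big).
\]
Keeping the first $2N$ of them and averaging each of the last two blocks defines a point $z(\mu)\in Z$. By orthogonality, $z(\mu_z)=z$. Every sum $\sum_j\pm\psi_j$ is $C/\eta$-Lipschitz, so Kantorovich duality gives
\begin{equation}\label{read}
\|z(\mu)-z(\nu)\|_1\le D\,\W_1(\mu,\nu),\qquad D=\frac C{a\eta}.
\end{equation}

Take $F$ from Proposition \ref{brouwer}. With $w=w_{F(z(\mu))}$, define
\[
\begin{aligned}
&f(x,\mu)=-\beta x+\tfrac12\nabla\log w(x),&&g(x,\mu)=0,&&\text{if }s=2,\\
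&f(x,\mu)=-\beta x/w(x),&&g(x,\mu)=\sqrt{2/w(x)-1}\;I,\qquad&&\text{if }s=1 .
\end{aligned}
\]
The frozen generators are $\frac12(\Delta+\nabla\log(w\phi)\cdot\nabla)$ and $w^{-1}(\Delta-\beta x\cdot\nabla)$, respectively. Both are reversible with respect to $w\phi\,\dd x$. Thus
\begin{equation}\label{conj}
T\mu=\mu_{F(z(\mu))},\qquad z(T\mu)=F(z(\mu)).
\end{equation}
It follows that $\mu_{z^*}$ is the unique invariant measure.

The coefficients differ from $(-\beta x,0)$ or $(-\beta x,I)$ by smooth functions supported in $[0,1]^d$, with $C^1$ norm at most $Ca\eta^{-2}=Ca_0$. For small $a_0$, Assumptions \ref{A1}--\ref{A3} therefore hold. The bumps have disjoint supports and $F$ is admissible, so \eqref{read} gives
\[
\|\cc_\mu-\cc_\nu\|_\infty\le Ca\eta^{1-s}\|F(z(\mu))-F(z(\nu))\|_\infty\le C\eta^{-s}\,\W_1(\mu,\nu).
\]
Choose the smallest $\eta$ with $C\eta^{-s}\le K$. Then the equation belongs to $\mathcal E_s(K)$. If $K_0$ is large, we also have $N\ge80$ and $N\ge K^{d/s}/C$.

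One evaluation of $F$ determines both $\cc_\mu$ and $T\mu$. An algorithm for the MV-SDE with output $\mu$ thus gives an algorithm for $F$ with output $z(\mu)$ and no greater cost. Put $\e_K=1/(120D)$. For $\e\le\e_K$, let $n\ge1$ be the largest integer with $D\e\le10^{-n}/12$, so that $10^n>\e_K/\e$. If $\mu$ is $\e$-invariant, \eqref{read} and \eqref{conj} give
\[
\|F(z(\mu))-z(\mu)\|_1\le10^{-n}/12 .
\]
By Proposition \ref{brouwer}, the cost exceeds $e^{nN/16}/200\ge(\e_K/\e)^{N/37}/200$. This proves (a).

If $\W(\mu,\mu_{z^*})\le\e_K$, then $\|z(\mu)-z^*\|_1<1/8$. Since $n$ can be taken arbitrarily large with $\e_K$ unchanged, (b) follows.
\end{proof}

Theorems \ref{upper} and \ref{lower} together give the main result.

\begin{cor}\label{main}
Let $q,s\in\{1,2\}$ and $L\ge pd+\lambda+\lambda_1$. There are structural constants $K_0$ and $C$ such that \eqref{weyl} holds on $\mathcal E_s(K)$ for every $K\ge K_0$.
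\end{cor}

\begin{rem}
The number of order parameters in Theorem \ref{reduction} is also of optimal order. In Step 1 of Proposition \ref{brouwer}, use infinite digit sequences, and take $F(\theta,y)=(U_0(\theta,1),0)$. This map fixes a self-similar Cantor set of Hausdorff dimension $\log|\mathcal C|/\log10\ge N/19$. By \eqref{read} and \eqref{conj}, the associated MV-SDE has a set of invariant measures of at least that dimension. Hence, under the hypotheses of Corollary \ref{main}, the largest Hausdorff dimension of $\mathcal I$ on $\mathcal E_s(K)$ has exact order $K^{d/s}$.
\end{rem}

\section{Examples}

\begin{expl}
For $\beta,\vartheta>0$, consider the double-well model
\[
\dd X_t=\big(\beta(X_t-X_t^3)-\vartheta(X_t-\E X_t)\big)\dd t+\dd\widetilde B_t .
\]
It satisfies Assumptions \ref{A1}--\ref{A4} with $q=1$, $\alpha=2$ and any $p$. In the low-temperature regime it has three invariant measures, one of which is unstable \cite{Dawson}. Theorem \ref{upper} locates all of them, for all parameter values, including the critical ones.
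\end{expl}

\begin{expl}
Let $b(x,\mu)$ and $g(x,\mu)$ be any functions that are globally Lipschitz in $x$ and in the distance $\W_1$, and put
\[
f(x,\mu)=-|x|^2x+b(x,\mu).
\]
For instance, $b$ and $g$ may be integrals of Lipschitz kernels against $\mu$, or Lipschitz functions of $x$ and of the distance $\W_1(\mu,\nu_0)$ to a given law. The cubic term yields Assumption \ref{A2} with $q=1$, and Assumption \ref{A3} with any $p$ and an arbitrarily large $\lambda_1$. Thus Theorems \ref{upper} and \ref{generic} apply with no condition on the size, symmetry or sign of the interaction.
\end{expl}

These results concern orders of convergence. The two constants in \eqref{weyl} are not matched, the prefactors in Section 4 grow at least exponentially with $k$, and no numerical experiments are reported.

\end{document}
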